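\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

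\title[Associated primes of Matlis duals]{On the associated primes of Matlis duals and the faithfulness of top local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring and let $M$ be an arbitrary $R$-module. We prove that a prime $\p\neq\m$ is associated to the Matlis dual $D(M)$ if and only if $a(M/\p M)$ is not finitely generated for any $a\notin\p$. This implies Z\"oschinger's conjecture that $D(M)$ has closed support. We then determine all associated primes of the Matlis dual of any $\D$-module over a power series ring over any field. We also prove that the top local cohomology module of a Noetherian domain containing a field is faithful, which answers a question of Hochster and Jeffries. Together, these results establish Hellus's conjecture for all local rings containing a field. In mixed characteristic, they show that the conjectures of Hellus and of Lyubeznik--Y{\i}ld{\i}r{\i}m fail only for modules killed by a power of $p$.
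\end{abstract}
\maketitle

\section{Introduction}
In this paper, $(R,\m,k)$ is a Noetherian local ring, $E$ is the injective hull of $k$, and $D(-)=\Hom_R(-,E)$. When $R=k[[x_1,\ldots,x_n]]$, we assume $n\geq1$ and write $\D$ for its ring of $k$-linear differential operators. The characteristic is arbitrary, and modules need not be finitely generated. All rings other than $\D$ are commutative and Noetherian.

Hellus \cite[Conjecture 1.2.2]{Hel} conjectured that
\[
\Ass_R D(H^c_I(R))=\{\p\in\Spec R: H^c_I(R/\p)\neq0\}
\]
whenever $I$ is generated by $c\geq1$ elements. For regular $R$ and $I\neq0$, Lyubeznik and Y{\i}ld{\i}r{\i}m \cite{LY} conjectured that $(0)\in\Ass_RD(H^i_I(R))$ as soon as $H^i_I(R)\neq0$, and they proved this in characteristic $p$. Related results appear in \cite{Zha,BE}. Recently, Mahmut\c cepo\u glu \cite{Mah} settled their conjecture in equicharacteristic zero. The main theorem of \cite{Mah} says that $(0)\in\Ass_RD(\M)$ for every nonzero $R$-torsion $\D$-module $\M$ over $R=k[[x_1,\ldots,x_n]]$ when $\operatorname{char}k=0$. In mixed characteristic, both conjectures fail by an example of Datta, Switala and Zhang \cite{DSZ}.

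Our first result describes the associated primes of the Matlis dual of every module over every local ring. Since $\m\in\Ass_RD(M)$ exactly when $M\neq\m M$, only the nonmaximal primes are at issue. Put
\[
\ff(M)=\{a\in R: aM\text{ is finitely generated}\}.
\]

\begin{theorem}\label{t1}
Let $M$ be an $R$-module and let $\p\neq\m$ be a prime ideal. Then
\[
\p\in\Ass_RD(M)\quad\Longleftrightarrow\quad\ff(M/\p M)=\p.
\]
Moreover, if $M\neq0$, then $\Supp_RD(M)=V(\ff(M))\cup\{\m\}$.
\end{theorem}

In particular, $\Ass_RD(M)$ has finitely many minimal elements. This was conjectured by Z\"oschinger \cite{Zo88}; see \cite[Remark 2.9]{HD} for the previously known cases. For $\D$-modules, the criterion takes a simpler form.

\begin{theorem}\label{t2}
Let $R=k[[x_1,\ldots,x_n]]$ and let $\M$ be a left $\D$-module.
\begin{enumerate}
\item[(a)] A prime $\p\neq\m$ belongs to $\Ass_RD(\M)$ if and only if $\M/\p\M$ is not finitely generated over $R$. In particular, $(0)\in\Ass_RD(\M)$ if and only if $\M$ is not finitely generated over $R$.
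\item[(b)] If $(0)\notin\Ass_R(\M)$, then $\Ass_RD(\M)=\{\p\in\Spec R:\M\neq\p\M\}$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{Mah} is the case $\p=(0)$, $\operatorname{char}k=0$ of (b).

Theorem \ref{t1} reduces Hellus's conjecture to a question on annihilators. Following a conjecture of Lynch \cite{Lyn}, Hochster and Jeffries \cite[Question 1.1]{HJ} asked whether the top local cohomology module of a domain containing a field is always faithful. They proved this in characteristic $p$ when the cohomological dimension equals the arithmetic rank, and also for pure subrings of regular domains. We answer their question in full.

\begin{theorem}\label{t3}
Let $A$ be a Noetherian ring containing a field, let $I$ be an ideal, and let $c\geq1$ be such that $H^i_I(A)=0$ for all $i>c$.
\begin{enumerate}
\item[(a)] If $A$ is a domain and $H^c_I(A)\neq0$, then $\ann_AH^c_I(A)=0$.
\item[(b)] If $A$ is local, then
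\[
\Ass_AD(H^c_I(A))=\{\p\in\Spec A:H^c_I(A/\p)\neq0\}.
\]
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{t1} builds a map $M\to E$ by successive approximation. This part is the Baire category argument of \cite{Mah}, written as a recursion. That argument needs elements with small annihilators, which \cite{Mah} obtains from injectivity properties of $\D$-modules. We obtain them for arbitrary modules by showing that a finitely generated module $N$ of positive depth contains an element $x$ with $(\ann x)^2N=0$. The choice of $x$ is modeled on the maximal rank argument for locally linearly dependent operators; see Bre\v sar and \v Semrl \cite{BS}.

Theorems \ref{t2} and \ref{t3} need one further ingredient. The base change of a $\D$-module, or of a top local cohomology module, is unchanged when the ring map is perturbed by nilpotents. For $\D$-modules this is Grothendieck's description of them as stratified modules \cite[\S2]{BO}. We use this invariance to transfer faithfulness from $R/P$ to the infinitesimal neighborhoods of a prime $P$. Hochster and Jeffries \cite{HJ} make a transfer of this kind by means of Frobenius. We use the neighborhoods of the diagonal instead, and these are available in every characteristic.

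Finally, we locate the exact failure of both conjectures in mixed characteristic (Theorems \ref{hellus} and \ref{mixed}), and we determine when the Matlis dual of a torsion $\D$-module is holonomic (Theorem \ref{hol}).

\section{Preliminaries}
This section collects the facts on differential operators, local cohomology and annihilator ideals that are used later.

Let $R=k[[x_1,\ldots,x_n]]$. The ring $\D$ is generated by $R$ and the divided power operators $\partial^{[\nu]}$, $\nu\in\mathbb N^n$, which act termwise by $\partial^{[\nu]}x^\mu=\binom{\mu}{\nu}x^{\mu-\nu}$. In characteristic zero, $\partial^{[\nu]}=\partial^\nu/\nu!$. For $f\in R$, we have the following relations in $\D$:
\begin{equation}\label{rel}
\partial^{[\nu]}f=\sum_{\lambda+\mu=\nu}\partial^{[\lambda]}(f)\,\partial^{[\mu]},
\qquad
\partial^{[\mu]}\partial^{[\nu]}=\binom{\mu+\nu}{\nu}\partial^{[\mu+\nu]}.
\end{equation}
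Differential operators extend to localizations, so the \v Cech complex makes each $H^i_I(R)$ a left $\D$-module \cite[Example 2.1]{Ly93}.

Now let $A$ be any Noetherian ring, and suppose that $H^i_I(A)=0$ for all $i>c$. Then $H^i_I(-)=0$ for $i>c$, so $H^c_I(-)$ is right exact. Consequently, for every $A$-module $N$ and every Noetherian $A$-algebra $T$,
\begin{equation}\label{top}
H^c_I(N)\cong H^c_I(A)\otimes_AN,\qquad H^c_{IT}(T)\cong H^c_I(A)\otimes_AT,
\end{equation}
where the second isomorphism is $T$-linear. Also $H^i_{IT}(T)=0$ for $i>c$.

Over the local ring $R$, we will use that $D(-)$ is exact, that $\ann D(M)=\ann M$, and that $(0:_{D(M)}\p)=D(M/\p M)$. The last equality shows that
\begin{equation}\label{easy}
\p\in\Ass_RD(M)\quad\Longrightarrow\quad M\neq\p M.
\end{equation}

\begin{notation}
Let $\C$ be a Serre class of $R$-modules, that is, a nonempty class closed under submodules, quotients and extensions. For an $R$-module $M$, put
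\[
\fc(M)=\{a\in R:aM\in\C\}.
\]
This is an ideal. We need three cases: the zero modules, for which $\fc(M)=\ann M$; the finitely generated modules, for which $\fc(M)=\ff(M)$; and the Artinian modules.
\end{notation}

These ideals share the usual formal properties of annihilators.

\begin{proposition}\label{serre}
Let $M$ be an $R$-module.
\begin{enumerate}
\item[(a)] If $M'$ is a quotient of $M^s$ for some $s\geq1$, then $\fc(M)\subseteq\fc(M')$.
\item[(b)] If $M'\subseteq M$, then $\fc(M')\,\fc(M/M')\subseteq\fc(M)$.
\item[(c)] If $P$ is a minimal prime of $\fc(M)$, then $\fc(M/PM)=P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The module $aM'$ is a quotient of $(aM)^s$.

(b) Let $a\in\fc(M')$ and $b\in\fc(M/M')$. The submodule $a(bM\cap M')$ of $abM$ lies in $aM'$. The corresponding quotient is a homomorphic image of $bM/(bM\cap M')\cong b(M/M')$. Hence $abM\in\C$.

(c) Clearly $P\subseteq\fc(M/PM)$. By minimality of $P$, there are $s\notin P$ and $r\geq1$ with $sP^r\subseteq\fc(M)$. Since $P^r$ is finitely generated, $s\in\fc(P^rM)$. Let $a\in\fc(M/PM)$. By (a), we have $a\in\fc(P^iM/P^{i+1}M)$ for all $i$. Then (b) gives $sa^r\in\fc(M)\subseteq P$, and so $a\in P$.
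\end{proof}

We will need Chevalley's theorem for families that may be uncountable.

\begin{lemma}\label{chev}
Suppose that $R$ is complete. Let $(J_\lambda)$ be a nonempty downward directed family of ideals with intersection $J$. For every $r\geq1$, some $J_\lambda$ is contained in $J+\m^r$.
\end{lemma}
\begin{proof}
For descending sequences, this is \cite[Exercise 8.7]{Mat} applied to $R/J$. In general, since $R/\m^s$ is Artinian, the ideals $J_\lambda+\m^s$ have a smallest member for each $s$. We may therefore choose $J_{\lambda_1}\supseteq J_{\lambda_2}\supseteq\cdots$ so that $J_{\lambda_s}\subseteq J_\lambda+\m^s$ for all $\lambda$ and $s$. By Krull's intersection theorem, $\bigcap_sJ_{\lambda_s}=J$, and the case of sequences applies.
\end{proof}

Suppose that $R$ is complete. By Cohen's structure theorem \cite[\S\S28--29]{Mat}, we can write $R=\Lambda[[X_1,\ldots,X_m]]/\fa$. Here $\Lambda$ is either a field or a \emph{Cohen ring}, that is, a complete discrete valuation ring of characteristic zero whose maximal ideal is generated by a prime number $p$. We may take $\Lambda$ to be a field if $R$ contains one, and a Cohen ring if $\operatorname{char}k=p>0$.

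\begin{definition}
Fix such a $\Lambda$. A \emph{test pair} consists of two local $\Lambda$-algebra homomorphisms $\alpha,\beta\colon R\to T$ into a complete local ring such that $\alpha(f)-\beta(f)$ is nilpotent for all $f\in R$. We call an $R$-module $H$ a \emph{weak crystal} if, for every test pair, there is an isomorphism of $T$-modules
\[
H\otimes_\alpha T\cong H\otimes_\beta T.
\]
Here $\otimes_\alpha$ denotes the tensor product over $R$ along $\alpha$. No compatibility between these isomorphisms is required.
\end{definition}

There are two sources of examples. The second is classical \cite[\S2]{BO}.

\begin{lemma}\label{crystal}
Let $R$ be complete.
\begin{enumerate}
\item[(a)] If $H^i_I(R)=0$ for all $i>c$, then $H^c_I(R)$ is a weak crystal.
\item[(b)] If $R=k[[x_1,\ldots,x_n]]$ and $\Lambda=k$, then every left $\D$-module $\M$ is a weak crystal.
\end{enumerate}
\end{lemma}
\begin{proof}
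(a) The ideals $\alpha(I)T$ and $\beta(I)T$ have the same radical, so they define the same local cohomology. Now apply \eqref{top}.

(b) The elements $\epsilon_i=\beta(x_i)-\alpha(x_i)$ are nilpotent, so the sums below are finite. Taylor's formula $\beta(f)=\sum_\nu\alpha(\partial^{[\nu]}f)\epsilon^\nu$ holds for polynomials, and hence for all $f\in R$ by continuity. Together with the first relation in \eqref{rel}, it shows that
\[
\M\otimes_\beta T\longrightarrow\M\otimes_\alpha T,\qquad
u\otimes t\longmapsto\sum_\nu\partial^{[\nu]}u\otimes\epsilon^\nu t
\]
is a well-defined $T$-linear map. Exchanging $\alpha$ and $\beta$ gives a map in the opposite direction. By the second relation in \eqref{rel}, either composite sends $u\otimes t$ to $\sum_\nu\partial^{[\nu]}u\otimes(\epsilon-\epsilon)^\nu t=u\otimes t$.
\end{proof}

\section{Proofs of the Main Results}
We first produce single elements with small annihilators and prove Theorem \ref{t1}. We then study weak crystals and prove Theorem \ref{t2}.

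The first lemma is a semicontinuity statement for the length $\ell$ of a cyclic submodule.

\begin{lemma}\label{semi}
Let $(B,\n)$ be a local ring and $L$ a $B$-module of finite length. Let $x,y\in L$, and let $\fa$ be an ideal with $\fa x=0$. Then
\[
\ell\bigl(B(x+\lambda y)\bigr)\geq\ell(Bx+\fa y)
\]
for all $\lambda\in B$ outside finitely many residue classes modulo $\n$.
\end{lemma}
\begin{proof}
We may assume that $B$ is Artinian. For a finitely generated module $Q$ over the polynomial ring $B[Z]$, put
\[
\chi_\lambda(Q)=\ell\bigl(Q/(Z-\lambda)Q\bigr)-\ell\bigl(0:_Q(Z-\lambda)\bigr).
\]
This is additive on short exact sequences. It equals $1$ on $B[Z]/\n B[Z]$, and it equals $0$ on the quotient of $B[Z]$ by any maximal ideal. A prime filtration of $Q$ thus shows that $\chi_\lambda(Q)$ is independent of $\lambda$. Moreover, a prime of $B[Z]$ contains $Z-\lambda$ for at most one residue class of $\lambda$. Hence $Z-\lambda$ is a nonzerodivisor on $Q$ outside finitely many classes. For such $\lambda$,
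\[
\ell\bigl(Q/(Z-\lambda)Q\bigr)=\chi_\lambda(Q)=\chi_0(Q)\leq\ell(Q/ZQ).
\]

Let $Q$ be the quotient of $L[Z]$ by the submodule generated by $x+Zy$ and $\fa y$. Then $Q/ZQ=L/(Bx+\fa y)$. If $\lambda$ is a unit, then $\fa(x+\lambda y)=\fa y$, and so $Q/(Z-\lambda)Q=L/B(x+\lambda y)$. The assertion follows.
\end{proof}

As a consequence, one element detects the annihilator of a module up to a square.

\begin{proposition}\label{generic}
Let $N$ be a finitely generated $R$-module with $\m\notin\Ass_R(N)$. Then there is $x\in N$ such that $(\ann x)^2N=0$.
\end{proposition}
\begin{proof}
Assume $N\neq0$, and let $\Ass_R(N)=\{\p_1,\ldots,\p_s\}$. Write $0=\bigcap_iQ_i$ with $Q_i$ a $\p_i$-primary submodule, and put $B_i=R_{\p_i}$. The module $L_i=(N/Q_i)_{\p_i}$ has finite length over $B_i$, and $N$ embeds in $\bigoplus_iL_i$. Denote the image of $z\in N$ in $L_i$ by $z_i$. Choose $x\in N$ for which $\sum_i\ell(B_ix_i)$ is as large as possible, and let $\fa=\ann x$.

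By prime avoidance, there is $t\in\m\setminus\bigcup_i\p_i$. Since $1-t^j$ is a unit for $j\geq1$, the powers of $t$ are pairwise distinct modulo each $\p_i$. Let $y\in N$. For large $j$, Lemma \ref{semi} gives
\[
\sum_i\ell\bigl(B_i(x_i+t^jy_i)\bigr)\geq\sum_i\ell(B_ix_i+\fa B_iy_i).
\]
The choice of $x$ now forces $\fa y_i\subseteq B_ix_i$ for all $i$. Thus $\fa^2y_i=0$ for all $i$, and so $\fa^2y=0$.
\end{proof}

To apply this to $D(M)$, we must control its $\m$-torsion. The next lemma is a form of Z\"oschinger's theorem on coatomic modules \cite[Satz A]{Zo80}. We include the short proof.

\begin{lemma}\label{coatomic}
If every element of $D(M)$ is killed by a power of $\m$, then $\m^eM$ is finitely generated for some $e$.
\end{lemma}
\begin{proof}
Suppose that no $\m^eM$ is finitely generated. We construct finitely generated submodules $0=F_0\subseteq F_1\subseteq\cdots$ of $M$ and compatible maps $\varphi_r\colon F_r\to E$ with $\m^r\varphi_r\neq0$ for $r\geq1$.

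Extend $\varphi_{r-1}$ to $\psi\in D(M)$. As $\m^rM\not\subseteq F_{r-1}$, there is $b\in D(M/F_{r-1})\subseteq D(M)$ with $\m^rb\neq0$. One of $\psi$ and $\psi+b$ is not killed by $\m^r$, and the same holds for its restriction $\varphi_r$ to a suitable finitely generated $F_r\supseteq F_{r-1}$.

The $\varphi_r$ define a map on $\bigcup_rF_r$. An extension of this map to $M$ is killed by no power of $\m$, a contradiction.
\end{proof}

We can now treat the essential case of Theorem \ref{t1}. The second step of the proof follows \cite[Lemmas 3.3, 3.8 and 3.9]{Mah}.

\begin{proposition}\label{domain}
Let $R$ be a complete local domain that is not a field, and let $M$ be an $R$-module with $\ff(M)=0$. Then $(0)\in\Ass_RD(M)$.
\end{proposition}
\begin{proof}
Choose a valuation $v\colon\Frac(R)^\times\to\mathbb Z$ that is nonnegative on $R$ and positive on $\m$ \cite[Theorem 6.3.3]{SH}. For an ideal $J$, let $v(J)$ be the least value of $v$ on $J$, with $v(0)=\infty$. Then $v(JJ')=v(J)+v(J')$ and $v(\m^r)\geq r$.

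\emph{Step 1. For every finitely generated $F\subseteq M$ and every $r\geq1$, there is $b\in D(M/F)$ with $v(\ann b)\geq r$.}

Put $M'=M/F$, so that $\ff(M')=0$. Let $N=D(M')$ and $\overline N=N/H^0_\m(N)$. Suppose that $a\overline N=0$. Dualizing $M'\twoheadrightarrow aM'\hookrightarrow M'$ gives $D(aM')\cong aN$, and this module is $\m$-torsion. By Lemma \ref{coatomic}, $\m^ea\subseteq\ff(M')=0$ for some $e$, and so $a=0$. Thus $\overline N$ is faithful.

By Lemma \ref{chev}, there is a finitely generated $N_0\subseteq\overline N$ with $\ann N_0\subseteq\m^{2r}$. Since $\m\notin\Ass_R(N_0)$, Proposition \ref{generic} gives $x\in N_0$ with $(\ann x)^2\subseteq\m^{2r}$. Hence $v(\ann x)\geq r$, and any lift $b\in N$ of $x$ has the required property.

\emph{Step 2. There are finitely generated submodules $0=F_0\subseteq F_1\subseteq\cdots$ of $M$ and compatible maps $\varphi_r\colon F_r\to E$ with $v(\ann\varphi_r)\geq r$.}

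Given $\varphi_{r-1}$, extend it to $\psi\in D(M)$. By Step 1, there is $b\in D(M/F_{r-1})$ with $v(\ann b)\geq2r$. Since
\[
\ann(\psi)\,\ann(\psi+b)\subseteq\ann b,
\]
some $\psi'\in\{\psi,\psi+b\}$ satisfies $v(\ann\psi')\geq r$. This $\psi'$ still extends $\varphi_{r-1}$. The ideal $\ann\psi'$ is the intersection of the ideals $\ann(\psi'|_F)$ over all finitely generated $F\supseteq F_{r-1}$. By Lemma \ref{chev}, one such submodule $F_r$ satisfies $\ann(\psi'|_{F_r})\subseteq\ann\psi'+\m^r$. Put $\varphi_r=\psi'|_{F_r}$.

Finally, let $\varphi\in D(M)$ extend all the $\varphi_r$. Then $v(\ann\varphi)\geq r$ for every $r$, and therefore $\ann\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $\overline M=M/\p M$. Suppose that $\varphi\in D(M)$ has annihilator $\p$, so that $\varphi\in D(\overline M)$. If $a\in\ff(\overline M)$, then the image of $a\varphi$ is a finitely generated submodule of $E$. Hence $\m^ea\subseteq\p$ for some $e$. As $\p\neq\m$, we get $a\in\p$. Thus $\ff(\overline M)=\p$.

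Conversely, suppose that $\ff(\overline M)=\p$, and put $M'=\overline M\otimes_R\widehat R$. By faithful flatness, the ideal $\ff(M')$ of $\widehat R$ contracts to $\p$. Some product of minimal primes of $\ff(M')$ lies in $\ff(M')$, so one of these primes, say $P$, contracts to $\p$. Then $P$ is not maximal, and $\ff(M'/PM')=P$ by Proposition \ref{serre}(c). The injective hull of $k$ over $\widehat R/P$ is $(0:_EP)$. So Proposition \ref{domain}, applied over $\widehat R/P$, gives an element of
\[
\Hom_{\widehat R}(M'/PM',E)\subseteq\Hom_{\widehat R}(M\otimes_R\widehat R,E)=D(M)
\]
whose annihilator in $\widehat R$ is $P$. Its annihilator in $R$ is $\p$.

It remains to compute the support. By the equivalence just proved and Proposition \ref{serre}(a), every nonmaximal associated prime of $D(M)$ contains $\ff(M)$. By Proposition \ref{serre}(c), every nonmaximal minimal prime of $\ff(M)$ is associated to $D(M)$. The support of $D(M)$ is the union of the sets $V(\p)$ with $\p\in\Ass_RD(M)$, and it contains $\m$ when $M\neq0$. The formula follows.
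\end{proof}

For local cohomology modules, we will use the theorem in the following form.

\begin{corollary}\label{torsion}
Let $I\subseteq\m$ be an ideal, let $H$ be an $I$-torsion module, and let $\p$ be a prime not containing $I$. Then $\p\in\Ass_RD(H)$ if and only if $\ann(H/\p H)=\p$.
\end{corollary}
\begin{proof}
We have $\p\neq\m$ and $\p\subseteq\ann(H/\p H)\subseteq\ff(H/\p H)$. If $a\in\ff(H/\p H)$, then $I^ea\subseteq\ann(H/\p H)$ for some $e$. Hence one of these two ideals equals $\p$ if and only if the other does. Now apply Theorem \ref{t1}.
\end{proof}

We turn to weak crystals. The next proposition underlies both Theorem \ref{t2} and Theorem \ref{t3}.

\begin{proposition}\label{key}
Let $R=\Lambda[[X_1,\ldots,X_m]]/\fa$ be complete, let $H$ be a weak crystal, and let $\C$ be a Serre class. Let $N$ be a finitely generated $R$-module and let $a\in\fc(H\otimes_RN)$.
\begin{enumerate}
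\item[(a)] If $\Lambda$ is a field, then $H\otimes_RaN\in\C$.
\item[(b)] If $\Lambda$ is a Cohen ring, then $p^e(H\otimes_RaN)\in\C$ for some $e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that the conclusion fails. Then $\fc(H\otimes_RaN)$ has a minimal prime $P$, and in case (b) we may choose it with $p\notin P$. In both cases, $S=R/P$ is flat over $\Lambda$. Put $\overline H=H/PH$. The module $H\otimes_RaN\otimes_RS$ is a quotient of a finite direct sum of copies of $\overline H$, so Proposition \ref{serre}(a) and (c) give
\begin{equation}\label{faith}
\fc(\overline H)=P.
\end{equation}
Also $\ann(aN)\subseteq P$, so $aN_P\neq0$. We will reach a contradiction by showing that $aN_P=0$.

\emph{Step 1. Construction of test pairs.} The map $\Lambda[[X]]\to S[[X]]$ is flat modulo every power of $(X_1,\ldots,X_m)$. It is therefore flat, by the local criterion \cite[Theorem 22.3]{Mat}. Put $B=S[[X]]/\fa S[[X]]$. By base change, we obtain a flat local homomorphism
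\[
\beta\colon R\longrightarrow B.
\]
Let $\alpha\colon R\to S\to B$ be the map given by the constants. Substituting for each $X_i$ its class in $S=R/P$ defines an $S$-algebra homomorphism $\mu\colon B\to S$. Both $\mu\alpha$ and $\mu\beta$ are the projection $R\to S$. Thus $\Delta=\ker\mu$ is a prime ideal, $\beta^{-1}(\Delta)=P$, and $\alpha\equiv\beta$ modulo $\Delta$.

Fix $r\geq1$ and let $T=B/\Delta^r$. The induced maps $\alpha,\beta\colon R\to T$ form a test pair. Each $\Delta^i/\Delta^{i+1}$ is finitely generated over $S$, so $T$ is module-finite over $R$ through either map.

\emph{Step 2. Comparison of the two structures.} Put $W=N\otimes_\beta T$, and view it as a finitely generated $S$-module through $S\to T$. Let $Y=\overline H\otimes_SW$. Since $H$ is a weak crystal, there are isomorphisms of $T$-modules
\[
Y\cong(H\otimes_\alpha T)\otimes_TW\cong(H\otimes_\beta T)\otimes_TW\cong(H\otimes_RN)\otimes_\beta T.
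\]
Hence $\beta(a)Y$ is a quotient of $\bigl(a(H\otimes_RN)\bigr)\otimes_\beta T$, and so it belongs to $\C$ as an $R$-module through $\beta$. The $\Delta$-adic filtration of $\beta(a)Y$ is finite, and $\alpha$ and $\beta$ induce the same module structure on its factors. Therefore $\beta(a)Y$ also belongs to $\C$ through $\alpha$.

Let $w\in\beta(a)W$ and $\theta\in\Hom_S(W,S)$. The map $1\otimes\theta\colon Y\to\overline H$ is $R$-linear for the structure given by $\alpha$. The image of $\beta(a)Y$ under it contains $\theta(w)\overline H$. Thus $\theta(w)\overline H\in\C$, and \eqref{faith} gives $\theta(w)=0$. This holds for every $\theta$, and $W$ is finitely generated over the domain $S$. Hence $w$ is killed by a nonzero element of $S$.

\emph{Step 3. Passage to the limit.} Nonzero elements of $S$ lie outside $\Delta$, so Step 2 shows that $\beta(a)W_\Delta=0$. In terms of $N'=N\otimes_\beta B_\Delta$, this says that $\beta(a)N'\subseteq\Delta^rN'$. As $r$ was arbitrary, Krull's intersection theorem gives $\beta(a)N'=0$. Since $\beta\colon R_P\to B_\Delta$ is faithfully flat, we conclude that $aN_P=0$.
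\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(a) By Lemma \ref{crystal}(b), $\M$ is a weak crystal. Apply Proposition \ref{key}(a) to $N=R/\p$ and the class of finitely generated modules. Since $aN\cong N$ for $a\notin\p$, it shows that either $\ff(\M/\p\M)=\p$ or $\M/\p\M$ is finitely generated. These alternatives are exclusive, and Theorem \ref{t1} gives the result.

(b) We first check that $\M=\m\M$, arguing as in \cite[Lemma 3.4]{Mah}. Let $u\in\M$, and choose $f\neq0$ with $fu=0$. Let $x^\nu$ be a monomial of least degree occurring in $f$. Then $\partial^{[\nu]}(f)$ is a unit, while $\partial^{[\lambda]}(f)\in\m$ for $|\lambda|<|\nu|$. By \eqref{rel},
\[
0=\partial^{[\nu]}(fu)\equiv\partial^{[\nu]}(f)u\pmod{\m\M},
\]
and so $u\in\m\M$.

It follows from \eqref{easy} that $\m$ belongs to neither of the two sets in (b). For $\p\neq\m$, Nakayama's lemma shows that $\M/\p\M$ is finitely generated only if it is zero. So (b) follows from (a).
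\end{proof}

\section{Applications}
We start with the annihilator of top local cohomology, which we compute with coefficients in any finitely generated module.

\begin{theorem}\label{ann}
Let $A$ be a Noetherian ring and $I$ an ideal with $H^i_I(A)=0$ for all $i>c$. Let $N$ be a finitely generated $A$-module.
\begin{enumerate}
\item[(a)] If $A$ contains a field, then
\[
\ann_AH^c_I(N)=\{a\in A:H^c_I(aN)=0\}.
\]
\item[(b)] If $A$ is local of residue characteristic $p>0$ and $aH^c_I(N)=0$, then $H^c_I(aN)$ is killed by a power of $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Multiplication by $a$ on $H^c_I(N)$ factors through $H^c_I(aN)$, which gives the inclusion $\supseteq$ in (a). For the remaining assertions, suppose that $aH^c_I(N)=0$. By flat base change, this hypothesis passes to the completion of $A$ at each maximal ideal, and the conclusions can be checked over these completions. So we may assume that $A$ is complete and local. Choose $\Lambda$ to be a field in (a) and a Cohen ring in (b). By Lemma \ref{crystal}(a), $H^c_I(A)$ is a weak crystal. The assertions now follow from \eqref{top} and Proposition \ref{key}, applied to the class of zero modules.
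\end{proof}

Combining this with Theorem \ref{t1}, we decide Hellus's conjecture over every local ring.

\begin{theorem}\label{hellus}
Let $I$ be an ideal of $R$, and let $c\geq1$ be such that $H^i_I(R)=0$ for all $i>c$. Let $\p\in\Spec R$.
\begin{enumerate}
\item[(a)] If $R/\p$ contains a field, then $\p\in\Ass_RD(H^c_I(R))$ if and only if $H^c_I(R/\p)\neq0$.
\item[(b)] If $R/\p$ has mixed characteristic $(0,p)$, then $\p\in\Ass_RD(H^c_I(R))$ if and only if no power of $p$ kills $H^c_I(R/\p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $H=H^c_I(R)$, so that $H/\p H\cong H^c_I(R/\p)$. If this module is zero, then $\p$ is not associated to $D(H)$, by \eqref{easy}. Assume that it is nonzero. Then $I\subseteq\m$, and $I\not\subseteq\p$ because $c\geq1$. By Corollary \ref{torsion}, $\p\in\Ass_RD(H)$ if and only if $H^c_I(R/\p)$ is faithful over $A=R/\p$.

Apply Theorem \ref{ann} with $N=A$, noting that $aA\cong A$ for $0\neq a\in A$. In case (a), the module is always faithful. In case (b), it is faithful unless it is killed by a power of $p$.
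\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (a) is Theorem \ref{ann}(a) for $N=A$, since $aA\cong A$ for $a\neq0$. Part (b) is Theorem \ref{hellus}(a).
\end{proof}

Over a regular local ring containing a field, a similar description holds in every cohomological degree. The case $\p=(0)$ is the theorem of \cite{LY} and \cite{Mah}.

\begin{theorem}\label{regular}
Let $R$ be a regular local ring containing a field, let $I\neq0$, and put $H=H^i_I(R)$. Then
\[
\Ass_RD(H)=\{\p\in\Spec R:H\neq\p H\}.
\]
\end{theorem}
\begin{proof}
One inclusion is \eqref{easy}. Suppose that $H\neq\p H$; in particular, $R$ is not a field. Then $\widehat H=H\otimes_R\widehat R\cong H^i_{I\widehat R}(\widehat R)$ is a torsion $\D$-module over the power series ring $\widehat R$, and $\widehat H\neq\p\widehat H$. Some product of minimal primes of $\p\widehat R$ lies in $\p\widehat R$, so $\widehat H\neq P\widehat H$ for one such prime $P$. By Theorem \ref{t2}(b), $P$ is associated to $\Hom_{\widehat R}(\widehat H,E)=D(H)$. By going-down, $P\cap R=\p$, and hence $\p\in\Ass_RD(H)$.
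\end{proof}

The next theorem gives the exact range of the Lyubeznik--Y{\i}ld{\i}r{\i}m conjecture in mixed characteristic, including the ramified case. It answers part (2) of the final question in \cite{Zha}. For power series rings over a discrete valuation ring, the annihilator statement in the proof is due to Datta, Switala and Zhang \cite[Theorem 3.1]{DSZ}.

\begin{theorem}\label{mixed}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$, let $I\neq0$, and put $H=H^i_I(R)$. Then $(0)\in\Ass_RD(H)$ if and only if no power of $p$ kills $H$.
\end{theorem}
\begin{proof}
We may assume that $I\subseteq\m$. By Corollary \ref{torsion}, it suffices to show that $J=\ann H$ contains a power of $p$ whenever $J\neq0$. For this we may assume that $R$ is complete, with Cohen ring $\Lambda$. Every derivation $\delta$ of $R$ acts on the \v Cech complex, and hence on $H$, with $\delta(f)u=\delta(fu)-f\delta(u)$. Thus $\delta(J)\subseteq J$. Suppose that $J\neq0$ lies in a prime $P$ with $p\notin P$, and let $h=\operatorname{ht}P$.

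For $S=R$ and $S=R/P$, let $\Omega_S$ be the finitely generated module of continuous differentials of $S$ over $\Lambda$. Its dual is the module of $\Lambda$-derivations of $S$. The domain $S$ is finite over a subring $\Lambda[[y_1,\ldots,y_{\dim S-1}]]$, and the extension of fraction fields is separable. So $\Omega_S$ has rank $\dim S-1$. In the exact sequence
\[
P/P^2\otimes\kappa(P)\longrightarrow\Omega_R\otimes\kappa(P)\longrightarrow\Omega_{R/P}\otimes\kappa(P)\longrightarrow0,
\]
the outer terms have dimensions $h$ and $\dim R-h-1$, while the middle term has dimension at least $\operatorname{rank}\Omega_R=\dim R-1$. Hence equality holds, $(\Omega_R)_P$ is free, and the first map is injective.

Let $g_1,\ldots,g_h\in P$ be a regular system of parameters of $R_P$. Then the $dg_j$ are part of a basis of $(\Omega_R)_P$. Clearing denominators in the dual basis, we find $s\notin P$ and derivations $\delta_1,\ldots,\delta_h$ of $R$ with $\delta_j(g_j)=s$ and $\delta_j(g_l)=0$ for $l\neq j$.

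Choose $0\neq f\in J$ of least $PR_P$-adic order $e\geq1$. Write $f=G(g_1,\ldots,g_h)$, where $G$ is a form of degree $e$ over $R_P$ whose reduction modulo $P$ is nonzero. Then
\[
\delta_j(f)\equiv s\,(\partial_jG)(g_1,\ldots,g_h)\pmod{P^eR_P}.
\]
Since $\kappa(P)$ has characteristic zero, some $\partial_jG$ has nonzero reduction. For this $j$, the element $\delta_j(f)\in J$ has order $e-1$, a contradiction.
\end{proof}

\begin{remark}
The exceptional case in Theorems \ref{hellus}(b) and \ref{mixed} does occur. In \cite[\S4]{DSZ}, an ideal $I$ of arithmetic rank $4$ in $R=\mathbb Z_2[[x_0,\ldots,x_5]]$ is given for which $H^4_I(R)$ is nonzero and killed by $2$. So the hypothesis that $A$ contains a field cannot be dropped from either part of Theorem \ref{t3}.
\end{remark}

Our last application concerns holonomicity. In characteristic zero, the Matlis dual of a $\D$-module is again a $\D$-module \cite[Proposition 4.17]{Sw}. It is shown in \cite[Theorem 4.3]{Mah} that $D(\M)$ is not holonomic when $\M$ is a nonzero torsion $\D$-module of flat dimension at most $n-2$. A nonzero Artinian module has flat dimension $n$, so the following theorem contains that result.

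\begin{theorem}\label{hol}
Let $R=k[[x_1,\ldots,x_n]]$, and let $\M$ be a nonzero left $\D$-module with $(0)\notin\Ass_R(\M)$. Then $D(\M)$ has finite rank over $R$ if and only if $\M$ is an Artinian $R$-module. If $\operatorname{char}k=0$, these conditions hold if and only if $D(\M)$ is holonomic.
\end{theorem}
\begin{proof}
If $\M$ is Artinian, then $D(\M)$ is finitely generated over $R$. It therefore has finite rank, and in characteristic zero it is holonomic.

Suppose that $D(\M)$ has finite rank $s$. A maximal linearly independent subset of $D(\M)$ defines a map $\M\to E^s$; let $M'$ be its kernel. The exact sequence
\[
R^s\longrightarrow D(\M)\longrightarrow D(M')\longrightarrow0
\]
shows that $D(M')$ is torsion. By Theorem \ref{t1}, $aM'$ is finitely generated for some $a\neq0$. Since $M'$ is torsion, we may choose $a\neq0$ with $aM'=0$. Then $a\M$ is a quotient of $\M/M'\subseteq E^s$, and so it is Artinian. Proposition \ref{key}(a), applied to $N=R$ and the class of Artinian modules, shows that $\M$ is Artinian.

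Finally, a holonomic module has finite rank. Indeed, its associated graded module $G$ for a good filtration has dimension $n$ over $R[\xi_1,\ldots,\xi_n]$. A homogeneous prime that meets $R$ in zero is contained in $(\xi_1,\ldots,\xi_n)$, so the dimension forces equality if this prime lies in the support of $G$. Hence $G\otimes_R\Frac(R)$ is finite-dimensional over $\Frac(R)$.
\end{proof}

\end{document}
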